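\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On the life-time of minimal tubes with given flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a minimal annulus which spans a horizontal slab and has injective Gauss map and non-vertical flux. We prove that the slab is no wider than the distance between two consecutive ends of the Riemann minimal example with the same flux, and that equality characterizes that example. The bound applies to every minimal annulus bounded by two convex curves in parallel planes. It follows from a sharp coefficient inequality for univalent functions in a ring, which settles a conjecture made by Tkachev in 1995.
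\end{abstract}

\maketitle

\section{Introduction}

In a memoir published in 1867, Riemann \cite{Ri} determined the minimal surfaces foliated by circles in parallel planes. Besides the catenoid he found a one-parameter family of periodic surfaces with infinitely many planar ends. Shiffman \cite{Sh} proved that a minimal annulus bounded by two circles in parallel planes is part of one of these surfaces. Hoffman, Karcher and Rosenberg \cite{HKR} characterized the part between two consecutive ends among embedded minimal annuli bounded by two lines. Meeks, P\'erez and Ros \cite{MPR} showed that the plane, the helicoid, the catenoid and Riemann's examples are the only properly embedded minimal planar domains.

Among minimal surfaces in a slab, pieces of the catenoid solve several extremal problems. They minimize area in the classes studied by Bernstein and Breiner \cite{BB} and by Choe and Daniel \cite{CD}. They also maximize the width of the slab when the perimeters of the convex hulls of the boundary curves are given \cite{BB,T2}. The flux of a catenoid is vertical, and it puts no limit on the width. Tkachev \cite{T1} discovered that a tilted flux does. A minimal annulus spanning a horizontal slab is called a \emph{tube}, and the width $T$ of the slab is its \emph{life-time}. If the Gauss map is injective, and the flux has vertical component $f$ and makes an angle $\alpha>0$ with the vertical, he proved that
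\begin{equation}\label{old}
T\leq\frac{\pi f}{\log\tan(\frac\pi4+\frac\alpha2)}.
\end{equation}
For tubes of finite total curvature see \cite{RT}.

Behind \eqref{old} lies a question on univalent functions. Let $g$ be univalent and zero-free in the ring $\{1/R<|Z|<R\}$, and suppose that the constant Laurent coefficients of $g$ and $1/g$ are $\lambda>0$ and $-\lambda$. How large can $R$ be? Tkachev conjectured \cite[Remarks 1 and 2]{T1} that the extremal function maps the ring onto the plane with two slits of the form $[-1/s,0]$ and $[s,\infty)$. Up to sign, this function is the Gauss map of a Riemann example between two consecutive ends. We prove the conjecture and find all the extremal functions. Thus Riemann's examples are the longest tubes with injective Gauss map and given flux. The sharp bound is explicit. As $\alpha\to0$ it behaves like $\frac f\pi\log\frac2\alpha$, while \eqref{old} behaves like $\pi f/\alpha$. As $\alpha\to\frac\pi2$ it is asymptotic to one quarter of \eqref{old}.

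Tkachev obtained \eqref{old} by the length-area method, using two points on each section. We use the whole distribution of $\kappa=\log|g|$ on the section. As in \cite{CD}, the average of $\kappa$ is a linear function of the height, and its slope is the rotation number of the section. The averages of $\log|g-c|$, for all $c\in\mathbb C$, give boundary conditions for Baernstein's star function \cite{Ba} of $\kappa$, and the maximum principle then compares $g$ with an elliptic function. Baernstein's paper also treats univalent functions in a ring, and for rotation number one this comparison of integral means is essentially his. We prove it here because we need it in a strict form at the boundary, and also for rotation number zero. In the latter case the integral means alone give a bound that is too weak. We improve it by using the opposite signs of the two coefficients.

The paper closes with three questions that the method leaves open.

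\section{Theorems}

For $a>0$ let $S_a$ be the cylinder $\{w=u+iv:|u|<a\}/2\pi i\mathbb Z$. The map $Z=e^w$ identifies it with the ring $\{e^{-a}<|Z|<e^a\}$. We write
$$\av{\phi}_u=\frac1{2\pi}\int_0^{2\pi}\phi(u+iv)\,\dd v.$$
If $\phi$ is holomorphic, this average does not depend on $u$. It is the constant Laurent coefficient $a_0[\phi]$.

For $0<k<1$ put $k'=\sqrt{1-k^2}$, and let $K=K(k)$, $K'=K(k')$, $E=E(k)$ be the complete elliptic integrals. Define
\begin{equation}\label{ak}
a=\frac{\pi K'}{2K},\qquad \Lambda(k)=\frac{E-k'^2K}{kk'K}.
\end{equation}
As $k$ increases from $0$ to $1$, $a$ decreases from $\infty$ to $0$. We shall see that $\Lambda$ increases from $0$ to $\infty$. With Jacobi's functions of modulus $k$ \cite[Chapter XXII]{WW}, set
$$\zeta=\xi-i\eta=-\frac{iK}{\pi}(w+a),\qquad g_1(w)=\frac k{k'}\cn^2\zeta,\qquad g_0(w)=\frac1{k'}\dn^2\zeta .$$
Here $\xi=Kv/\pi$, and $S_a$ corresponds to $0<\eta<K'$. Both $g_1$ and $g_0$ are even elliptic functions of $\zeta$ of order two, with periods $2K$ and $2iK'$. Hence they are univalent on $S_a$. Their boundary values are
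\begin{equation}\label{bdry}
\begin{aligned}
g_1&=\frac k{k'}\cn^2\xi, &\quad g_0&=\frac1{k'}\dn^2\xi &&\text{on }u=-a,\\
g_1&=-\frac{\dn^2\xi}{kk'\sn^2\xi}, &\quad g_0&=-\frac{\cn^2\xi}{k'\sn^2\xi} &&\text{on }u=a.
\end{aligned}
\end{equation}
So $g_1$ maps $S_a$ onto $\mathbb C\setminus([0,k/k']\cup(-\infty,-k'/k])$, and $g_0$ maps it onto $\mathbb C\setminus([k',1/k']\cup(-\infty,0])$. The curve $v\mapsto g_n(u+iv)$ is a positively oriented Jordan curve which winds $n$ times around $0$. The formulas $\cn(\zeta+K+iK')=-ik'/(k\cn\zeta)$ and $\dn(\zeta+K)=k'/\dn\zeta$ give
\begin{equation}\label{sym}
g_1(i\pi-w)=-\frac1{g_1(w)},\qquad g_0(w+i\pi)=\frac1{g_0(w)}.
\end{equation}
Since $\int_0^K\dn^2\xi\,\dd\xi=E$ and $k^2\int_0^K\cn^2\xi\,\dd\xi=E-k'^2K$, it follows from \eqref{bdry} and \eqref{sym} that $a_0[g_1]=\Lambda$, $a_0[1/g_1]=-\Lambda$, and
\begin{equation}\label{lim}
\lim_{u\to-a}\av{|g_1|}_u=\lim_{u\to a}\av{|g_1|^{-1}}_u=\Lambda,\qquad
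\lim_{u\to-a}\av{|g_0|^{\pm1}}_u=\frac E{k'K}.
\end{equation}

Let $\mathcal R_k$ be the minimal annulus parametrized on $S_a$ by
\begin{equation}\label{W}
X={\rm Re}\int\Big(\frac12\Big(\frac1g-g\Big),\ \frac i2\Big(\frac1g+g\Big),\ 1\Big)\dd w
\end{equation}
with $g=g_1$. Its period vanishes by \eqref{period} below. One has
$$\Big(\frac{\dd g_1}{\dd w}\Big)^2=\frac{4kk'K^2}{\pi^2}\,g_1\Big(g_1-\frac k{k'}\Big)\Big(g_1+\frac{k'}k\Big),$$
so $(g_1,\dd w)$ are the usual Weierstrass data of a Riemann example \cite{MPR}. Its ends are the zeros and poles of $g_1$. Therefore $\mathcal R_k$ is the part of this example lying strictly between the planes of two consecutive ends. It is unbounded, and its horizontal sections are circles.

A \emph{minimal tube} $\Sigma$ is a minimally immersed open annulus in $\mathbb R^3$ on which the height $z$ is a proper map onto an open interval. The length $T\leq\infty$ of this interval is the life-time of $\Sigma$. The \emph{flux} of $\Sigma$ is the vector $F=\int\nu\,\dd s$, where $\nu$ is the upward unit conormal along a horizontal section. It does not depend on the section. We denote its vertical component by $f>0$ and its angle with the vertical by $\alpha$.

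\begin{theorem}\label{tube}
Let $\Sigma$ be a minimal tube with injective Gauss map and $\alpha>0$. Let $k\in(0,1)$ be the unique solution of $\Lambda(k)=\tan\alpha$. Then
\begin{equation}\label{new}
T\leq\frac{K'}{2K}\,f.
\end{equation}
Equality holds if and only if $\Sigma$ is congruent to $\frac f{2\pi}\mathcal R_k$.
\end{theorem}

The analytic form of this statement is the following. Its last assertion is Tkachev's conjecture.

\begin{theorem}\label{ring}
Let $a$ and $k$ be related by \eqref{ak}, and let $g$ be holomorphic, univalent and zero-free on $S_a$. Then
\begin{equation}\label{main}
{\rm Re}\big(a_0[g]\,a_0[1/g]\big)\geq-\Lambda(k)^2.
\end{equation}
Equality holds if and only if $g(w)=c\,g_1(\pm w+iv_0)$ for some $c\in\mathbb C\setminus\{0\}$ and $v_0\in\mathbb R$.

The function $\Lambda$ is an increasing bijection of $(0,1)$ onto $(0,\infty)$. Given $\lambda>0$, the largest ring $\{1/R<|Z|<R\}$ that carries a univalent zero-free function $g$ with $a_0[g]=\lambda$ and $a_0[1/g]=-\lambda$ has
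$$\log R=\frac{\pi K'}{2K},\qquad\text{where }\ \Lambda(k)=\lambda,$$
and the two-slit map $g_1$ is such a function.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ring}]
\emph{Step 1: averages along the circles.}
The curves $\gamma_u:v\mapsto g(u+iv)$ are Jordan curves. The signed area they enclose is continuous in $u$ and never zero, so they all have the same orientation. After replacing $w$ by $-w$ if necessary, we may take it to be positive. For $c\in\mathbb C$ let
$$h_c(u)=\av{\log|g-c|}_u.$$
By Jensen's formula $h_c$ is continuous and piecewise linear, and its slope is the winding number of $\gamma_u$ around $c$. This slope is $0$ or $1$. Since $g$ has no zero, $h_0$ is linear, with slope $n\in\{0,1\}$. Multiplying $g$ by a positive constant does not change the left side of \eqref{main}. So we may assume that $\kappa=\log|g|$ satisfies
\begin{equation}\label{norm}
\av{\kappa}_u=nu.
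\end{equation}
By \eqref{sym}, the function $\kappa_n=\log|g_n|$ satisfies \eqref{norm} as well.

For $t\in\mathbb R$ and $0\leq\theta\leq\pi$ define
$$N(u,t)=\int_0^{2\pi}(\kappa(u,v)-t)^+\,\dd v,\qquad
\kappa^*(u,\theta)=\sup_{|J|=2\theta}\int_J\kappa(u,v)\,\dd v,$$
where $J$ ranges over the measurable subsets of $\mathbb R/2\pi\mathbb Z$. The supremum is attained when $J$ lies between $\{\kappa>t\}$ and $\{\kappa\geq t\}$ for a suitable $t$. Hence
\begin{equation}\label{dual}
\kappa^*(u,\theta)=\min_t\big(N(u,t)+2\theta t\big),\qquad
N(u,t)=\max_\theta\big(\kappa^*(u,\theta)-2\theta t\big).
\end{equation}
In particular $\kappa^*$ is concave in $\theta$. We use Baernstein's theorem \cite{Ba}, \cite[Chapter 7]{Du} in this form:

\smallskip
\emph{If $\kappa$ is harmonic on $S_a$, then $\kappa^*$ is continuous on $(-a,a)\times[0,\pi]$ and subharmonic on the rectangle $Q=(-a,a)\times(0,\pi)$.}
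\smallskip

The mean value of $\log|g-c|$ over the circle $|c|=e^t$ is $\max(\kappa,t)$. Therefore
$$N(u,t)=\int_0^{2\pi}h_{e^{t+i\varphi}}(u)\,\dd\varphi-2\pi t.$$
So $N$ is nondecreasing in $u$, with slope at most $2\pi$. By \eqref{dual} the same holds for $\kappa^*$:
\begin{equation}\label{lip}
0\leq\kappa^*(u_2,\theta)-\kappa^*(u_1,\theta)\leq2\pi(u_2-u_1)\qquad\text{for }u_1<u_2.
\end{equation}
Consequently $\kappa^*$ extends continuously to $\overline Q$, and \eqref{lip} holds there. We extend $N$ to $u=\pm a$ by the second formula in \eqref{dual}. All of this applies to $g_n$, whose functions we denote by $N_n$ and $\kappa_n^*$.

\smallskip
\emph{Step 2: comparison with $g_n$.}
Let $s_1,c_1,d_1$ be the values of $\sn,\cn,\dn$ at $\eta$ for the modulus $k'$. The addition formulas give
\begin{equation}\label{mod}
|g_1|=\frac k{k'}\,\frac{1-d_1^2\sn^2\xi}{c_1^2+k^2s_1^2\sn^2\xi},\qquad
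|g_0|=\frac1{k'}\,\frac{d_1^2-k^2\sn^2\xi}{c_1^2+k^2s_1^2\sn^2\xi}.
\end{equation}
Thus $\kappa_n$ is even in $v$ and decreasing for $0\leq v\leq\pi$, and so
$$\kappa_n^*(u,\theta)=\int_{-\theta}^\theta\kappa_n(u,v)\,\dd v.$$
The function $g_n$ is positive on $v=0$. By the Cauchy--Riemann equations,
$$\partial_u\kappa_n^*=2\arg g_n(u+i\theta),\qquad\partial_\theta\kappa_n^*=2\log|g_n(u+i\theta)|,$$
where the branch of the argument vanishes for $\theta=0$. Hence $\kappa_n^*$ is harmonic in $Q$ and of class $C^1$ up to the open vertical sides of $Q$. By \eqref{lip}, $0\leq\arg g_n\leq\pi$ in $Q$. By \eqref{bdry}, $g_n$ is positive on the open left side and negative on the open right side. It follows that
\begin{equation}\label{neu}
\partial_u\kappa_n^*(-a,\theta)=0,\qquad\partial_u\kappa_n^*(a,\theta)=2\pi\qquad\text{for }0<\theta<\pi.
\end{equation}

The difference $D=\kappa^*-\kappa_n^*$ is continuous on $\overline Q$ and subharmonic in $Q$. It vanishes for $\theta=0$, and by \eqref{norm} also for $\theta=\pi$. We claim that
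\begin{equation}\label{alt}
D\equiv0\qquad\text{or}\qquad D<0\ \text{ on }[-a,a]\times(0,\pi).
\end{equation}
Suppose that $D\not\equiv0$, and let $m$ be its maximum on $\overline Q$. Then $D$ is not constant, so $D<m$ in $Q$. Assume that $D(-a,\theta)=m$ for some $0<\theta<\pi$. Hopf's boundary lemma, which holds for continuous subharmonic functions, gives $D(-a+\varepsilon,\theta)\leq m-\delta\varepsilon$ for some $\delta>0$ and all small $\varepsilon>0$. But \eqref{neu} and the lower bound in \eqref{lip} give $D(-a+\varepsilon,\theta)\geq m-o(\varepsilon)$, a contradiction. In the same way, \eqref{neu} and the upper bound in \eqref{lip} exclude $D(a,\theta)=m$. So the maximum is attained only on the horizontal sides. This proves \eqref{alt}.

In both cases of \eqref{alt} we have $N\leq N_n$, by \eqref{dual}. Now use
$$e^x=\int_{\mathbb R}(x-t)^+e^t\,\dd t,\qquad e^{-x}=\int_{\mathbb R}\big((x-t)^+-x+t\big)e^{-t}\,\dd t.$$
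Since $\kappa$ and $\kappa_n$ have the same average, we obtain for $|u|<a$
\begin{equation}\label{means}
\av{|g_n|^{\pm1}}_u-\av{|g|^{\pm1}}_u=\frac1{2\pi}\int_{\mathbb R}\big(N_n(u,t)-N(u,t)\big)e^{\pm t}\,\dd t\geq0.
\end{equation}

\smallskip
\emph{Step 3: the case $n=1$.}
For every $u$ we have $|a_0[g]|\leq\av{|g|}_u$ and $|a_0[1/g]|\leq\av{|g|^{-1}}_u$. Let $u\to-a$ in the first inequality and $u\to a$ in the second. Then \eqref{means} and \eqref{lim} yield
$$|a_0[g]|\leq\Lambda,\qquad|a_0[1/g]|\leq\Lambda,$$
and \eqref{main} follows.

Suppose that $D\not\equiv0$. The concave function $\theta\mapsto\kappa^*(-a,\theta)+2\theta a$ vanishes at $0$ and $\pi$, so it attains its maximum at some $\theta_0\in(0,\pi)$. By \eqref{alt},
$$N(-a,-a)=\kappa^*(-a,\theta_0)+2\theta_0a<\kappa_1^*(-a,\theta_0)+2\theta_0a\leq N_1(-a,-a).$$
By continuity, $N(-a,t)<N_1(-a,t)$ for all $t$ in an interval. Fatou's lemma in \eqref{means} then gives $|a_0[g]|<\Lambda$, and \eqref{main} is strict.

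Suppose next that $D\equiv0$. Let $v_0$ be a maximum point of $\kappa(0,\cdot)$, and put
$$V(u,\theta)=\int_{v_0-\theta}^{v_0+\theta}\kappa(u,v)\,\dd v.$$
This function is harmonic. It satisfies $V\leq\kappa^*=\kappa_1^*$ in $Q$, with equality on the side $\theta=0$. Moreover
$$\partial_\theta V(0,0)=2\max_v\kappa(0,v)=\lim_{\theta\to0}\frac{\kappa^*(0,\theta)}\theta=\partial_\theta\kappa_1^*(0,0).$$
Hopf's lemma gives $V\equiv\kappa_1^*=\kappa^*$. So every arc centered at $v_0$ attains the supremum that defines $\kappa^*$. Sliding the arc, we find $\kappa(u,v_0+\theta)=\kappa(u,v_0-\theta)$. Differentiating $V=\kappa_1^*$ in $\theta$, we then find $\kappa(u,v_0\pm\theta)=\kappa_1(u,\theta)$. Hence $g(w+iv_0)$ is a constant multiple of $g_1(w)$. Conversely, every function $c\,g_1(\pm w+iv_0)$ gives equality in \eqref{main}.

\smallskip
\emph{Step 4: the case $n=0$.}
Fix $u$ and write $g=e^{\kappa+i\varphi}$. Let $\hat\kappa,\hat\varphi$ be the values of $\kappa,\varphi$ at a second point of the same circle, and let $\av{\av{\cdot}}$ denote the average over both points. Exchanging the two points, we get
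\begin{align*}
{\rm Re}\big(a_0[g]\,a_0[1/g]\big)
&=\av{\av{\cosh(\kappa-\hat\kappa)\cos(\varphi-\hat\varphi)}}\\
&=\big|\av{e^{i\varphi}}_u\big|^2+\av{\av{(\cosh(\kappa-\hat\kappa)-1)\cos(\varphi-\hat\varphi)}}\\
&\geq-\av{\av{\cosh(\kappa-\hat\kappa)-1}}\\
&=1-\av{|g|}_u\av{|g|^{-1}}_u.
\end{align*}
Apply \eqref{means} and let $u\to-a$. By \eqref{lim},
$$
{\rm Re}\big(a_0[g]\,a_0[1/g]\big)\geq1-\frac{E^2}{k'^2K^2}=-\Lambda^2+\frac{(K-E)^2}{k^2K^2}.
$$
The equality here is the identity $(E-k'^2K)^2+k^2k'^2K^2-k^2E^2=k'^2(K-E)^2$. Since $K>E$, inequality \eqref{main} holds and is strict.

\smallskip
\emph{Step 5: monotonicity of $\Lambda$.}
Let $k<\tilde k$, and let $\tilde a<a$ correspond to $\tilde k$. The restriction of $g_1$ to $S_{\tilde a}$ is bounded, so it is not extremal for $S_{\tilde a}$. Thus \eqref{main} gives $\Lambda(k)<\Lambda(\tilde k)$. The function $\Lambda$ is continuous, with $\Lambda\sim k/2$ as $k\to0$ and $\Lambda\sim1/(k'K)\to\infty$ as $k\to1$. So it is an increasing bijection onto $(0,\infty)$. Finally, if $a_0[g]=\lambda$ and $a_0[1/g]=-\lambda$, then \eqref{main} reads $\lambda\leq\Lambda(k)$. Since $a$ decreases with $k$, the last assertion follows.
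\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
We first recall the standard parametrization of a tube (cf.\ \cite{Sh,T1}). The height $z$ is harmonic on $\Sigma$. A regular level set of $z$ is a finite union of circles. By the maximum principle none of them bounds a disk and no two bound an annulus, so the level set is a single essential circle. The part of $\Sigma$ between two regular levels is therefore conformal to a compact flat cylinder. On this cylinder $z$ is harmonic with constant boundary values, so it is an affine function of the axial coordinate. Hence $z$ has no critical point, and $w=\frac{2\pi}f(z+iz^*)$, with $z^*$ the harmonic conjugate, is a global conformal parameter modulo $2\pi i$.

Assume for the moment that $T<\infty$. After a translation, $w$ ranges over $S_a$ with
\begin{equation}\label{Ta}
T=\frac{fa}\pi,
\end{equation}
and $\Sigma$ is given by $\frac f{2\pi}X$, with $X$ as in \eqref{W}. Here $g$ is the stereographic projection of the Gauss map. It has no zeros or poles, because no tangent plane is horizontal. Put $A=a_0[g]$ and $B=a_0[1/g]$. The period of \eqref{W} vanishes exactly when ${\rm Im}(B-A)={\rm Re}(B+A)=0$, that is,
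\begin{equation}\label{period}
B=-\overline A.
\end{equation}
The flux is
$$F=\frac f{2\pi}\int_0^{2\pi}X_u\,\dd v=f\,(-{\rm Re}\,A,\,-{\rm Im}\,A,\,1).$$
So $\tan\alpha=|A|$ and $AB=-\tan^2\alpha$. Theorem \ref{ring} gives $a\leq\pi K'/2K$, where $\Lambda(k)=\tan\alpha$. By \eqref{Ta} this is \eqref{new}. The bound also applies to the part of any tube in a slab of finite width, so $T=\infty$ cannot occur.

If equality holds, then $g(w)=c\,g_1(\pm w+iv_0)$, and \eqref{period} forces $|c|=1$. In \eqref{W}, the factor $c$ produces a rotation about a vertical axis, and the change $w\mapsto-w$ produces a reflection in a point. Hence $\Sigma$ is congruent to $\frac f{2\pi}\mathcal R_k$. Conversely, the Gauss map of $\frac f{2\pi}\mathcal R_k$ is injective, its flux is $f(-\Lambda,0,1)$, and its life-time is $fK'/2K$.
\end{proof}

As $\alpha\to0$ we have $k\sim2\alpha$, $K\to\frac\pi2$ and $K'\sim\log\frac4k$. As $\alpha\to\frac\pi2$ we have $K'\to\frac\pi2$ and $K\sim\log\tan\alpha$. These give the asymptotics stated in the introduction. Some hypothesis on the Gauss map is needed, as is known (see \cite{RT}). For $c>0$, the function $g=\exp(w+c\cosh w)$ on $\mathbb C/2\pi i\mathbb Z$ satisfies \eqref{period} with $A=\frac1{2\pi}\int_0^{2\pi}e^{c\cos v}\cos v\,\dd v>0$. It defines an immersed tube with $\alpha>0$ and $T=\infty$.

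For convex boundary curves the hypothesis holds automatically, and we can describe exactly which widths and fluxes occur.

\begin{corollary}\label{convex}
Let $T>0$, and let $F$ be a vector with vertical component $f>0$ that makes an angle $\alpha$ with the vertical. There is a compact minimal annulus with flux $F$, bounded by two convex Jordan curves in horizontal planes at distance $T$, if and only if
$$\alpha=0\qquad\text{or}\qquad T<\frac{K'}{2K}\,f,\ \text{ where }\Lambda(k)=\tan\alpha.$$
\end{corollary}

\begin{proof}
The interior of such an annulus is a tube. Its Gauss map is known to be injective \cite{MW}, for the following reason. By Shiffman's theorem \cite{Sh}, every intermediate section is a strictly convex Jordan curve. Its normal in the horizontal plane is $g/|g|$. So the curves $v\mapsto g(u+iv)$ are Jordan curves, star-shaped about $0$ and all with the same orientation. Their winding numbers around any point differ by at most one, and the argument principle shows that $g$ is injective. Theorem \ref{tube} now applies when $\alpha>0$. The inequality is strict because $\mathcal R_k$ is unbounded. Conversely, all the stated values are realized by compact pieces of catenoids or of $\frac f{2\pi}\mathcal R_k$, suitably rotated, and these are bounded by circles.
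\end{proof}

The comparison \eqref{alt} also measures how close the middle of a long tube is to having constant slope.

\begin{corollary}\label{angle}
Let $\Sigma$ be a minimal tube with injective Gauss map and finite life-time, and define $k$ by $K'/2K=T/f$. Along the section at mid-height, the angle between the unit normal and the vertical varies by at most $2\arcsin k$. This value is attained by $\frac f{2\pi}\mathcal R_k$.
\end{corollary}

\begin{proof}
Letting $\theta\to0$ and $\theta\to\pi$ in $\kappa^*\leq\kappa_n^*$ gives
$$\kappa_n(0,\pi)\leq\kappa(0,v)-\av{\kappa}_0\leq\kappa_n(0,0).$$
For $\eta=K'/2$ we have $c_1^2=k/(1+k)$ and $d_1^2=k$. So \eqref{mod} and \eqref{sym} give
$$\kappa_n(0,0)=-\kappa_n(0,\pi)=\log\frac{1+k}{k'}=\artanh k$$
for both values of $n$. The angle in question is $\arccos(\tanh\kappa)$, whose derivative in $\kappa$ is $-1/\cosh\kappa$. Among intervals of length $2\artanh k$, it therefore varies most on the one centered at $0$, where it varies by $2\arcsin k$. That interval is the range of $\kappa_1(0,\cdot)$.
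\end{proof}

\vspace{.3cm}

The following questions remain.\\

\noindent{\bf Problems.}

{\bf 1.} By Collin's theorem \cite{Co}, the catenoid is the only embedded minimal tube whose height takes all real values. What is the supremum of $T/f$ over embedded tubes with a given angle $\alpha>0$, when the Gauss map is not assumed to be injective?

{\bf 2.} Does the bound of Corollary \ref{convex} hold for connected minimal surfaces of arbitrary genus bounded by two convex curves in parallel planes? It would follow from Meeks' conjecture that all such surfaces are annuli (see \cite{MW,T2}).

{\bf 3.} What is the sharp bound for the life-time of a tube with given flux and given total curvature (cf.\ \cite{RT})?

\end{document}
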